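\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[letterpaper]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Pf}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Stability for Winners without Tiebreaking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Stability for Winners says that a winner should remain a winner when a candidate whom they beat head-to-head joins the election. Holliday and Pacuit's Stable Voting satisfies a weakening of this principle, with an exception for tiebreaking, and simulations suggest that its ties become rarer as candidates are added. We show that ties can be made provably rare without the exception. We define an anonymous, neutral, polynomial-time Condorcet method that satisfies Stability for Winners in every election. Under impartial culture with a large number $m$ of candidates, it ties with probability at most $m^{-c}$, whatever the number of voters. This is optimal up to the value of the constant $c>0$. A refinement of the method satisfies the weakened principle, has a single winner in every uniquely weighted election, and needs the exception with probability at most $m^{-c}$.
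\end{abstract}

\section{Introduction}

Crowded ballots are a recurring feature of elections. The 2003 recall election for Governor of California listed 135 candidates, and prize juries and hiring committees often face larger fields still. In a large field, there are many candidates who cannot win but whose presence may change who does. A principle meant to rule out such spoilers is \textit{Stability for Winners} \citep{SC}:
\begin{itemize}
\item if $A$ wins an election, and a newcomer $B$ loses to $A$ in a head-to-head majority vote, then $A$ still wins when $B$ is added.
\end{itemize}
Top Cycle, Banks, the Uncovered Set, and Split Cycle satisfy this principle, but they pay for it with ties. Some ties are unavoidable. \citet{HNPZ} proved that no anonymous and neutral method satisfies the principle and has a single winner in every \textit{uniquely weighted} election, i.e., one in which no two head-to-head matches have the same margin. \citet{HS} obtain stability with a single winner by giving up neutrality.

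\citet{SV} kept neutrality and weakened the principle. Call $A$ \textit{stable} if $A$ wins after the removal of some candidate whom $A$ beats. Stability for Winners says that every stable candidate wins. Their \textit{Stability for Winners with Tiebreaking} says instead:
\begin{itemize}
\item if some candidate is stable, then every winner is stable.
\end{itemize}
They proved that their method, Stable Voting, satisfies this condition and has a single winner in every uniquely weighted election. It also satisfies the Smith criterion and, in uniquely weighted elections, Independence of Smith-Dominated Alternatives (ISDA).

They further observed in simulations that Stable Voting ties less often as the number $m$ of candidates grows. Their theorem does not explain this, since a uniquely weighted election with strict rankings needs at least $m(m-1)-1$ voters. Later work has examined the relation of the method's simplified form to Split Cycle \citep{HMNPW} and has shown that determining its winner is PSPACE-complete \citep{DPT}. We know of no proof that ties become rare in large fields, either for Stable Voting or for any anonymous and neutral method satisfying the full principle.

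In this paper we show that the full principle is compatible with rare ties, and we determine how rare they can be up to a constant in the exponent. Probabilities refer to \textit{impartial culture}, in which $n$ voters submit independent, uniformly random linear orders. There are absolute constants $c,C>0$ such that the following hold for all sufficiently large $m$:
\begin{itemize}
\item An anonymous, neutral, polynomial-time method, which we call Cautious Elimination, satisfies Stability for Winners, the Smith criterion, and ISDA in all elections, and for \textit{every} $n$ it ties with probability at most $m^{-c}$ (Proposition~\ref{Axioms} and Theorem~\ref{Main}).
\item A refinement of it has all the guarantees of Stable Voting listed above. Moreover, with probability at least $1-m^{-c}$, it has a single winner and no stable candidate loses (Theorem~\ref{Refine}).
\item For every $n\geq2$, every anonymous and neutral method satisfying Stability for Winners ties with probability at least $m^{-C}$ (Theorem~\ref{Lower}).
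\end{itemize}
The lower bound holds for every $m\geq 4$ once $n$ is large. So adding voters cannot make the conflict between stability and decisiveness disappear, but adding candidates can.

Section~\ref{Defined} defines the method, and Section~\ref{Applied} illustrates it. Section~\ref{Benefits} gives the positive results, and Section~\ref{Costs} gives the lower bound and the limitations of the construction. Section~\ref{Conclusion} lists open questions. The probability estimates for Theorem~\ref{Main} are in the Appendix.

\section{Cautious Elimination defined}\label{Defined}

A \textit{profile} $\Pf$ assigns to each of $n$ voters a ranking, possibly with ties, of a finite set of candidates. Removing $B$ from all rankings gives $\Pf_{-B}$. The \textit{margin} $M(A,B)$ is the number of voters ranking $A$ above $B$ minus the number ranking $B$ above $A$, and $M_{-i}(A,B)$ is the margin with voter $i$ left out. We say $A$ \textit{beats} $B$ if $M(A,B)>0$, and $A$ \textit{Pareto dominates} $B$ if all voters rank $A$ above $B$. A voting method assigns a nonempty set of winners to each profile. It is \textit{anonymous} if renaming voters does not affect the winners, and \textit{neutral} if renaming candidates renames the winners accordingly.

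A nonempty set of candidates is \textit{dominant} if each member beats each nonmember. The dominant sets are nested, and the smallest is the \textit{Smith set}. The \textit{Smith criterion} requires winners to belong to the Smith set. \textit{ISDA} requires that removing a candidate outside it not change the winners.

We begin with a simplified method that uses a linear order of the candidates fixed in advance:
\begin{itemize}
\item Call a candidate \textit{unchallenged} if no higher candidate beats them. Elect the lowest unchallenged candidate.
\end{itemize}
When no margin is zero, this is the two-stage majoritarian rule of \citet{HS}. It satisfies Stability for Winners, but it is not neutral. We could restore neutrality by ordering the candidates by Borda score, but then a newcomer could change the order and dislodge the winner.

Our remedy is to give each candidate $A$ their own estimates of everyone's score, in the form of closed intervals $I_A(Z)$. These will never become sharper when a candidate whom $A$ beats is added. We eliminate $A$ only if $A$'s own intervals prove that $A$ loses under the simplified method. The intervals depend on whether $n$ is at least an absolute constant $n_0\geq 3$, which is fixed in Appendix~\ref{Large}.

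\textit{Large electorates} ($n\geq n_0$). We compute a Borda-like score against the common rivals of two candidates $A$ and $Y$, who may be equal. Let $r=\lceil\sqrt n\,\rceil$. For a voter $i$ and candidate $Q$, let
\[w^{AY}_i(Q)=\min\bigl\{r,\ \max\{0,\ \min\{M_{-i}(Q,A),M_{-i}(Q,Y)\}\}\bigr\}.\]
Let $\rho_i(Z,Q)$ be $1$, $\frac12$, or $0$ according as $i$ ranks $Z$ above, level with, or below $Q$. With $Q$ ranging over all candidates and $0/0=0$, define
\[s^{AY}(Z)=\sum_{i=1}^n\frac{\sum_Q w^{AY}_i(Q)\,\rho_i(Z,Q)}{\sum_Q w^{AY}_i(Q)}.\]
Leaving $i$ out of the weights prevents the choice of rivals from biasing $i$'s term. Let $I_A(Z)$ be the smallest interval containing $s^{AY}(Z)$ for all candidates $Y$.

\textit{Small electorates} ($3\leq n<n_0$). Let $D(Z)$ be the number of candidates who Pareto dominate $Z$, and let $D_A(Z)$ be the number of these whom $A$ does not beat. Let $I_A(Z)=[D_A(Z),D(Z)]$.

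\begin{lemma}\label{Intervals} In both cases:
\begin{enumerate}
\item if $A$ beats $B$ and $Z\neq B$, then $I_A(Z)$ computed in $\Pf_{-B}$ is contained in $I_A(Z)$ computed in $\Pf$;
\item for each $Z$, the number $\theta(Z)=\max_A\min I_A(Z)$ belongs to $I_A(Z)$ for every $A$.
\end{enumerate}
\end{lemma}
\begin{proof} Let $n\geq n_0$. If $A$ beats $B$, then $M_{-i}(B,A)\leq0$, so $w_i^{AY}(B)=0$. Adding $B$ therefore leaves the existing scores $s^{AY}(Z)$ unchanged, which gives part 1. Any two intervals $I_A(Z)$ and $I_Y(Z)$ share the point $s^{AY}(Z)=s^{YA}(Z)$. Hence the largest left endpoint is at most every right endpoint, which gives part 2.

For $n<n_0$, adding $B$ leaves $D_A(Z)$ unchanged and does not decrease $D(Z)$, and all the intervals for $Z$ have the same right endpoint.\end{proof}

Write $Y\succ_A Z$ if $\min I_A(Y)>\max I_A(Z)$.

\begin{definition} For $n\geq3$, a candidate $A$ is \textit{eliminated} if one of the following holds:
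\begin{itemize}
\item[(E1)] some $Z$ beats $A$, and $Z\succ_A A$;
\item[(E2)] there is a $Y$ such that $A$ does not beat $Y$, $A\succ_A Y$, and $Y\succ_A Z$ for every $Z$ who beats $Y$;
\item[(E3)] $n\geq n_0$, and $A$ is Pareto dominated.
\end{itemize}
The remaining candidates \textit{survive}. For $n\leq2$, the survivors are the candidates who beat the most candidates.\footnote{For strict rankings and $n\leq 2$, this is the Pareto scoring method of \citet{HNPZ}, whose stability they observed.} The \textit{Cautious Elimination} (CE) winners in $\Pf$ are the survivors in the restriction of $\Pf$ to its Smith set.
\end{definition}

\section{Cautious Elimination applied}\label{Applied}

\begin{example} Suppose $A$ beats $B$, $B$ beats $C$, and $C$ beats $A$. Suppose that all intervals are narrow and place $A$ above $C$ above $B$. Then $B$ is eliminated by (E1), and $A$ is eliminated by (E2) with $Y=C$, so $C$ wins. Now add a candidate whom $C$ beats. This may lift $B$ above $C$ in the ordinary Borda count. But $C$'s intervals for the three original candidates can only widen, so $C$ still survives.
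\end{example}

\begin{example}\label{Forced} Suppose $D$ beats $A$, $A$ beats both $B$ and $C$, both $B$ and $C$ beat $D$, and $B$ beats $C$. There are two three-candidate cycles. If a method elects $B$ from $\{A,B,D\}$ and $A$ from $\{A,C,D\}$, then Stability for Winners forces both $A$ and $B$ to win the full election. We will see in Section~\ref{Costs} that no anonymous and neutral method can make this situation rare among four-candidate elections.
\end{example}

The first example suggests that narrow intervals produce a single winner. The following is the form of this fact that we need.

\begin{proposition}\label{Unique} Let $n\geq3$. Suppose there are a set $T$ of candidates, a real-valued function $b$ on the candidates, and $\delta>0$ such that:
\begin{enumerate}
\item every candidate outside $T$ is eliminated;
\item $I_A(Z)\subseteq[b(Z)-\delta,b(Z)+\delta]$ for all $A\in T$ and all $Z$;
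\item $|b(A)-b(Z)|>2\delta$ for all $A\in T$ and all $Z\neq A$.
\end{enumerate}
Then at most one candidate survives.
\end{proposition}
\begin{proof} Suppose $A$ and $Y$ both survive. They belong to $T$, and we may assume $b(A)>b(Y)+2\delta$. If $Z$ beats $Y$, then $b(Z)<b(Y)-2\delta$, since otherwise $b(Z)>b(Y)+2\delta$ and (E1) eliminates $Y$. Hence $A$ does not beat $Y$, and $Y\succ_A Z$ for every $Z$ who beats $Y$. Since also $A\succ_A Y$, (E2) eliminates $A$, a contradiction.\end{proof}

\section{Benefits of Cautious Elimination}\label{Benefits}

We first establish the properties that hold in every election.

\begin{lemma}\label{Survive} Every profile has a survivor. If $A$ survives in $\Pf_{-B}$ and beats $B$, then $A$ survives in $\Pf$.
\end{lemma}
\begin{proof} For $n\leq2$, existence is clear, and beating is transitive. Thus $A$ beats more candidates than $B$ does. Adding $B$ raises $A$'s count by one and every other count by at most one, so $A$ survives.

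Let $n\geq3$. Order the candidates by the function $\theta$ of Lemma~\ref{Intervals}, breaking ties by any linear order that extends Pareto dominance. Let $A$ be the lowest unchallenged candidate; the highest candidate is unchallenged, so $A$ exists. If $Y\succ_A Z$, then $\theta(Y)>\theta(Z)$. So (E1) would make $A$ challenged, and (E2) would provide a lower unchallenged candidate. If $n\geq n_0$ and $Z$ Pareto dominates $A$, then every score $s^{XY}$ is at least as large at $Z$ as at $A$, so $\theta(Z)\geq\theta(A)$ and $Z$ challenges $A$. Hence $A$ survives.

For the second claim, suppose $A$ beats $B$ and is eliminated in $\Pf$. The witness ($Z$ in (E1), $Y$ in (E2), or the dominating candidate in (E3)) is not beaten by $A$, so it is not $B$. By Lemma~\ref{Intervals}, every comparison $\succ_A$ between candidates other than $B$ that holds in $\Pf$ also holds in $\Pf_{-B}$. So the same witness eliminates $A$ in $\Pf_{-B}$.\end{proof}

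\begin{proposition}\label{Axioms} CE is an anonymous and neutral voting method, computable in polynomial time, that satisfies Stability for Winners, the Smith criterion, and ISDA. Every CE winner in $\Pf$ survives in $\Pf$. For $n\geq n_0$, no CE winner is Pareto dominated.
\end{proposition}
\begin{proof} A winner exists by Lemma~\ref{Survive}. Anonymity, neutrality, polynomial time, and the Smith criterion are immediate from the definition. Removing a candidate outside the Smith set does not change the Smith set, so ISDA holds. A CE winner beats everyone outside the Smith set, so adding those candidates one at a time and applying Lemma~\ref{Survive} shows that the winner survives in $\Pf$. The last claim follows by (E3).

Now suppose $A$ wins in $\Pf_{-B}$ and beats $B$. Let $S$ and $S'$ be the Smith sets of $\Pf$ and $\Pf_{-B}$. Since $A$ beats $B$, we have $S\neq\{B\}$. So $S\setminus\{B\}$ is dominant in $\Pf_{-B}$ and contains $S'$. As $A\in S'$, $A$ beats every member of $S\setminus S'$. Adding these candidates one at a time, Lemma~\ref{Survive} shows that $A$ survives in the restriction of $\Pf$ to $S$.\end{proof}

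In particular, CE elects a Condorcet winner whenever there is one. Our main result is that it rarely ties.

\begin{theorem}\label{Main} There are $c>0$ and $m_0$ such that for all $m\geq m_0$ and all $n\geq1$, the probability under impartial culture that CE has more than one winner is at most $m^{-c}$.
\end{theorem}

\noindent The proof is in the Appendix. Next we add the worst-case decisiveness of Stable Voting, borrowing its recursive idea.

\begin{theorem}\label{Refine} There is an anonymous and neutral method $\mathsf F$ such that:
\begin{enumerate}
\item $\mathsf F$ satisfies Stability for Winners with Tiebreaking, the Smith criterion, and ISDA on all profiles, and it has a single winner in every uniquely weighted profile;
\item for all $m\geq m_0$ and all $n$, with probability at least $1-m^{-c}$, $\mathsf F$ has a single winner, no other candidate is stable for $\mathsf F$, and the winner is found in polynomial time by running CE.
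\end{enumerate}
\end{theorem}
\begin{proof} Define $\mathsf F$ by recursion on the number of candidates. A sole candidate wins. If the Smith set omits some candidate, apply $\mathsf F$ to the restriction to the Smith set. Otherwise form a pool, consisting of the candidates stable for $\mathsf F$ if there are any, and of the CE winners if there are none. Elect the members of the pool whose largest margin against another candidate is greatest.

The Smith criterion and ISDA hold by construction. In a uniquely weighted profile, different candidates have different largest margins, so there is one winner. If some $B$ is outside the Smith set, then every winner beats $B$ and wins in $\Pf_{-B}$, and so is stable. Otherwise the winners are stable whenever anyone is, by the choice of the pool. This proves part 1.

By induction, every $\mathsf F$ winner and every candidate stable for $\mathsf F$ is a CE winner. Indeed, a stable candidate $A$ wins under $\mathsf F$, and hence under CE, in some $\Pf_{-B}$ with $A$ beating $B$. So $A$ is a CE winner in $\Pf$ by Proposition~\ref{Axioms}. The claim for winners then follows from the definition of $\mathsf F$ and ISDA for CE. Part 2 now follows from Theorem~\ref{Main}.\end{proof}

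\section{Costs of Cautious Elimination}\label{Costs}

One cost of CE is that its tie probability does not tend to zero as voters are added to a fixed field of four or more candidates. This cost is shared by all its competitors. Here and in the Appendix, we generate impartial culture in the standard way (see, e.g., \citealt{Sauermann}): each voter ranks the candidates by independent utilities uniform on $[0,1]$.

\begin{theorem}\label{Lower} There are constants $C$ and $n_1$ such that every anonymous and neutral method satisfying Stability for Winners ties with probability at least $m^{-C}$ whenever $m\geq4$ and $n\geq n_1$, and whenever $m\geq n_1$ and $n\geq2$.
\end{theorem}

\noindent As in the impossibility arguments of \citet{SC} and \citet{HNPZ}, the point is that choices in small cycles propagate to larger elections. Here we must also count how often they conflict.

\begin{proof} \textit{Step 1: four candidates tie with probability bounded away from zero for large $n$.} A \textit{tally} for $(X_1,X_2,X_3)$ lists how many voters submit each of the six rankings. Let $t_j=M(X_j,X_{j+1})$, with indices modulo 3, and let $\mathcal T=\{t: 0<t\leq\sqrt n,\ t\equiv n \bmod 2\}$. Call a tally \textit{central} if $t_1,t_2,t_3\in\mathcal T$ and all six entries are within $5\sqrt n$ of $n/6$.

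Each triple in $\mathcal T^3$ arises from $\Omega(n)$ central tallies. To see this, let $c_j$ count the ranking $X_jX_{j+1}X_{j+2}$ and $c'_j$ its reverse. The constraints are
\[c_j-c'_j=(t_j+t_{j+1})/2,\qquad c'_1+c'_2+c'_3=(n-t_1-t_2-t_3)/2,\]
and we may choose $c'_1$ and $c'_2$ freely within $\sqrt n$ of $n/6$.

By anonymity and neutrality, the tally determines which positions win. Let $H_t$ (resp.\ $O_t$) be the set of central tallies with $t_3=t$ in which $X_1$ (resp.\ $X_2$) is a winner. Color $t$ red if $|H_t|\leq|O_t|$ and blue otherwise. There are $\Omega(n^{5/2})$ central tallies whose three margins all have the more frequent color. Relabel each of them cyclically so that a winner is $X_1$ if that color is red, or $X_2$ if it is blue. This map is at most three-to-one, so $\sum_t\min(|H_t|,|O_t|)=\Omega(n^{5/2})$. By Cauchy--Schwarz,
\[\sum_t|H_t|\,|O_t|=\Omega(n^{9/2}).\]

Take a tally in $O_t$ for $(A,B,D)$ and one in $H_t$ for $(A,C,D)$. They agree on how many voters rank $A$ above $D$. For these voters, record in a $3\times3$ table whether each of $B$ and $C$ is above, between, or below $A$ and $D$. The tallies prescribe the row and column sums. Choose the four upper left entries within $\sqrt n$ of their expected values, which are $n/12$ on the diagonal and $n/24$ off it. The other entries are then determined and are within $O(\sqrt n)$ of their expected values. In each diagonal cell, let the number of voters ranking $B$ above $C$ exceed $n/24$ by an amount between $\beta\sqrt n$ and $(\beta+1)\sqrt n$. Do the same for the voters ranking $D$ above $A$. If the constant $\beta$ is large enough, then $B$ beats $C$, and we have the tie of Example~\ref{Forced}.

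We made 14 free choices. So in total we obtain $\Omega(n^{9/2}\cdot n^7)$ distinct tied tallies on four candidates, with all 24 entries equal to $n/24+O(\sqrt n)$. Each has probability $\Omega(n^{-23/2})$ by Stirling's formula. This completes Step 1, for $n$ at least some $n_1\geq4$.

For $2\leq n<n_1$, use $n$ candidates instead. The profile consisting of the $n$ cyclic shifts of one ranking forces a tie by symmetry. Thus in every case there is a bounded number $k\leq m$ such that $k$ candidates tie with probability at least an absolute constant $c_0>0$.

\textit{Step 2: adding candidates.} Fix $k$ of the $m$ candidates, and call the rest outsiders. If the $k$ candidates tie among themselves and each beats every outsider, then the full election is tied by Stability for Winners. Let $\mathcal U$ record, for each voter, the unordered set of utilities of the $k$ candidates. It is independent of the rankings of those candidates. Let $\ell=\ln(2km/c_0)$. It suffices to find an event determined by $\mathcal U$, of probability $e^{-O(\ell)}$, given which each of the $k$ candidates fails to beat each outsider with probability at most $e^{-\ell}$. Given that event, a tie has probability at least $c_0-kme^{-\ell}=c_0/2$.

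Let $a_i$ be the average of voter $i$'s $k$ utilities. By Hoeffding's inequality, the event $\sum_i(2a_i-1)\geq\sqrt{2n\ell}$ has the required conditional property. Let $J$ be a large constant integer multiple of $\lceil\ell\rceil$. If $n\geq J$, split the voters into $J$ blocks of size at least $n/(2J)$. By symmetry and the Paley--Zygmund inequality, there is a constant $c_1>0$ such that each block contributes at least $c_1\sqrt{n/(2J)}$ to the sum with probability at least $c_1$. So the event has probability at least $c_1^J=e^{-O(\ell)}$.

If $n<J$, use instead the event that all $kn$ utilities exceed $1-\eta$, where $\eta=e^{-2\ell/n}/4$. It has probability $4^{-kn}e^{-2k\ell}=e^{-O(\ell)}$. An outsider can then avoid losing only by having at least $n/2$ utilities above $1-\eta$, which has probability at most $2^n\eta^{n/2}=e^{-\ell}$.\end{proof}

Other costs belong to our construction. The constants $n_0$ and $m_0$ are very large, and the bound on ties is specific to impartial culture. For $n\geq n_0$, the winner is never Pareto dominated and is typically among the $m^{1/40}$ candidates of highest total utility (see Appendix~\ref{Large}). For $3\leq n<n_0$, however, the winner is typically near the bottom of every ballot and Pareto dominated. So unlike Stable Voting, CE does not refine Split Cycle. The intervals for small electorates serve only to show that no number of voters is an exception to Theorem~\ref{Main}. We offer CE as evidence of what the axioms permit, not as a method for use in real elections.

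\section{Conclusion}\label{Conclusion}

Among anonymous and neutral methods satisfying Stability for Winners, the least possible probability of a tie is $m^{-\Theta(1)}$, uniformly over all numbers $n\geq2$ of voters. Several questions remain. What is the best exponent? Can vanishing ties be combined with the Pareto criterion for every $n$, with monotonicity, or with refining Split Cycle? And does the tie probability of Stable Voting itself tend to zero as the field grows? Our results do not settle these questions.

\appendix
\section{Appendix: proof of Theorem~\ref{Main}}

Identify each candidate with their vector of utilities, so that the candidates are independent points of $[0,1]^n$ with the uniform distribution $\mu$. For points $u$ and $x$, let $M(u,x)=\sum_i\operatorname{sgn}(u_i-x_i)$. Let $L=\ln m$. ``With high probability'' (w.h.p.) means with probability at least $1-m^{-c}$ for some $c>0$ and all large $m$. By Proposition~\ref{Axioms}, it suffices to show that w.h.p.\ at most one candidate survives. We prove this uniformly for $n\geq n_0$, and then separately for each of the finitely many smaller $n$.

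\subsection{Large electorates}\label{Large}

Fix a sufficiently small absolute constant $\eps>0$. The notation $O(\eps)$ hides constants independent of $\eps$. We take $m$ large in terms of $\eps$, so that other constants and powers of $L$ can be absorbed into $m^\eps$. No threshold depends on $n$. Let
\[K=\lceil\eps L\rceil,\qquad \delta=\sqrt n\,m^{-1/15},\qquad b(u)=\sum_iu_i,\qquad\lambda(\tau)=\tau/\sqrt n.\]
The first lemma is a version of Cram\'er's change-of-measure argument.

\begin{lemma}\label{Tilt} Let $y$ be a point and $g=M(\cdot,y)$. Let $f$ and $\alpha$ be as in one of these cases:
\begin{itemize}
\item[(a)] $f=M(\cdot,x)$ for some point $x$, and $\alpha(\sigma)=\sigma/\sqrt n$;
\item[(b)] $f=b(\cdot)-b(y)$, and $\alpha(\sigma)=e^{\sigma/\sqrt n}-1$.
\end{itemize}
Let $G(\sigma,\tau)=-\ln\int e^{\alpha(\sigma)f+\lambda(\tau)g}\,d\mu$. Suppose $G\leq aL$ at all integer points of $[0,K]^2$, and $G\leq-L$ at those with a coordinate equal to $K$. Then
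\[\mu\{f\geq4/\alpha'(K),\ g\geq4\sqrt n\}\ \geq\ m^{-O(\eps)}\max\bigl(m^{-a},\ \mu\{f\geq0,\ g\geq0\}\bigr).\]
\end{lemma}
\begin{proof} For $\sigma,\tau\geq0$, let $\nu$ be the product probability measure with density $e^{G+\alpha f+\lambda g}$. Under $\nu$, the standard deviation of $g$ is at most $\sqrt n$, and that of $f$ is at most $2/\alpha'(\sigma)$. This is clear in case (a). In case (b) with $\alpha>0$, the variable $\alpha(1-u_i)$ has density $e^{-t}$ times a nonincreasing function of $t\geq0$. It is therefore stochastically dominated by a standard exponential. So $\operatorname{Var}(u_i)\leq\min(1/4,2/\alpha^2)\leq4/(1+\alpha)^2$, and the claim follows from $\alpha'=(1+\alpha)/\sqrt n$.

Choose $(\sigma,\tau)$ to maximize $G+8\sigma+8\tau$ on $[0,K]^2$. Since $G(0,0)=0$, we have $G(\sigma,\tau)\geq-16K$. Note that $\partial_\sigma G=-\alpha'\E_\nu f$. So if $\sigma<K$, then $\E_\nu f\geq8/\alpha'(\sigma)$, with equality if $\sigma>0$. Likewise, if $\tau<K$, then $\E_\nu g\geq8\sqrt n$, with equality if $\tau>0$.

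We claim that $G(\lfloor\sigma\rfloor,\lfloor\tau\rfloor)\geq G(\sigma,\tau)-25$. Let $\Delta\alpha$ and $\Delta\lambda$ be the decreases in $\alpha$ and $\lambda$ caused by rounding, and apply Taylor's formula in these variables. The linear term $\Delta\alpha\,\E_\nu f+\Delta\lambda\,\E_\nu g$ is nonnegative. The remainder is minus half the variance of $\Delta\alpha\,f+\Delta\lambda\,g$ at an intermediate point. As $\Delta\alpha\leq e\,\alpha'(\lfloor\sigma\rfloor)$, this variance is at most $(2e+1)^2<50$, proving the claim.

Since $-16K-25>-L$, it follows that $\sigma,\tau<K$ and $G(\sigma,\tau)\leq aL+25$. By Chebyshev's inequality, with $\nu$-probability at least $1/2$ we have both $|f-\E_\nu f|\leq4/\alpha'(\sigma)$ and $|g-\E_\nu g|\leq4\sqrt n$. On this event, $f\geq4/\alpha'(K)$ and $g\geq4\sqrt n$. Also $\alpha f+\lambda g\leq12\sigma+12\tau$, because $\alpha/\alpha'\leq\sigma$. So the event has $\mu$-measure at least $\frac12e^{-G(\sigma,\tau)-24K}$. Finally, $\mu\{f\geq0,g\geq0\}\leq e^{-G(\sigma,\tau)}$ by Markov's inequality.\end{proof}

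With $\alpha$ as in case (b), define
\[h_x(\tau)=-\ln\int e^{\lambda(\tau)M(u,x)}\,d\mu(u),\qquad j_x(\sigma)=\alpha(\sigma)b(x)-\ln\int e^{\alpha(\sigma)b}\,d\mu.\]
Call $A$ a \textit{front-runner} if $j_A(\sigma)\geq0.98L$ for some integer $\sigma\in[0,K]$.

\begin{lemma}\label{Geometry} There is an $n_0$ such that for $n\geq n_0$, the following hold w.h.p.:
\begin{enumerate}
\item for all candidates $A$ and $Y$, possibly equal, the sets
\[R=\{u: M(u,A),M(u,Y)\geq0\},\qquad R'=\{u:M(u,A),M(u,Y)\geq4\sqrt n\}\]
satisfy $\mu(R')\geq m^{-O(\eps)}\max(m^{-5/6},\mu(R))$;
\item every $A$ who is not a front-runner is beaten by some $Z$ with $b(Z)>b(A)+2\delta$;
\item $|b(A)-b(Z)|>2\delta$ for every front-runner $A$ and every $Z\neq A$.
\end{enumerate}
\end{lemma}
\begin{proof} We use two facts. First, $f$ and $g$ are sums of nondecreasing functions of single coordinates. So Chebyshev's association inequality, applied in each coordinate, gives
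\begin{equation}\label{Assoc}G(\sigma,\tau)\leq G(\sigma,0)+G(0,\tau).\end{equation}
Second, for any product probability measure $\nu$ with a density, the function $\varphi_\nu(y)=\int e^{\lambda M(u,y)}\,d\nu(u)$ satisfies
\begin{equation}\label{Key}\int\varphi_\nu^{-2}\,d\nu=1.\end{equation}
Indeed, after substituting the distribution function of each coordinate, the left side is a product of integrals $\int_0^1(te^{-\lambda}+(1-t)e^\lambda)^{-2}\,dt$, each equal to 1.

Taking $\nu=\mu$ gives $\E e^{2h_A(\tau)}=1$. By Markov's inequality and a union bound, w.h.p.
\begin{equation}\label{hbound}h_A(\tau)\leq(1+\eps)L/2\quad\text{for all $A$ and all integers $\tau\in[0,2K]$.}\end{equation}
Direct integration, with $\lambda=K/\sqrt n$ and $\alpha=e^\lambda-1$, gives
\[\E e^{h_A(K)}=\Bigl(\frac{\lambda}{\sinh\lambda}\Bigr)^n,\qquad \E e^{j_A(K)/2}=\Bigl(\frac4\alpha\tanh\frac\alpha4\Bigr)^{n/2}.\]
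Both bases are below 1 for $\lambda>0$. Their negative logarithms are of order $\lambda^2$ near $0$ and of order $\lambda$ near infinity. So both expectations are at most $\exp(-c_2\min(K^2,K\sqrt n))$ for an absolute $c_2>0$. Fix $n_0\geq\max\{3,(10/(c_2\eps))^2\}$. Then both are at most $m^{-10}$, so w.h.p.
\begin{equation}\label{Edge}h_A(K)\leq-3L\quad\text{and}\quad j_A(K)\leq-3L\quad\text{for all $A$.}\end{equation}

For part 1, apply case (a) of Lemma~\ref{Tilt} with $x=A$ and $y=Y$. Here $G(\sigma,0)=h_A(\sigma)$ and $G(0,\tau)=h_Y(\tau)$, so the boundary hypothesis follows from (\ref{Assoc}), (\ref{hbound}), and (\ref{Edge}). If $A=Y$, then $G=h_A(\sigma+\tau)$, and (\ref{hbound}) suffices. Otherwise, by symmetry, we need only consider pairs with $M(Y,A)\geq0$. Given $A$, let $\nu$ have density $e^{\lambda(\sigma)M(\cdot,A)+h_A(\sigma)}$. Then $G=h_A(\sigma)-\ln\varphi_\nu(Y)$, and the density is at least $e^{h_A(\sigma)}$ wherever $M(\cdot,A)\geq0$. Integrating first over $Y$ and using (\ref{Key}),
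\[\E\bigl[e^{2G+h_A(\sigma)}\,\mathbf 1\{M(Y,A)\geq0\}\bigr]\leq\E e^{2h_A(\sigma)}=1.\]
So w.h.p.\ $2G+h_A(\sigma)\leq(2+\eps)L$ for all such pairs and all integer points. Adding (\ref{Assoc}) and using (\ref{hbound}) gives
\[3G\leq(2+\eps)L+h_Y(\tau)\leq(5/2+3\eps/2)L.\]
Lemma~\ref{Tilt} with $a=5/6+\eps/2$ proves part 1.

For part 2, apply case (b) with $y=A$. Let $\nu$ have density $x\mapsto e^{j_x(\sigma)}$. Then $G=j_A(\sigma)-\ln\varphi_\nu(A)$, so (\ref{Key}) gives $\E e^{2G-j_A(\sigma)}=1$. Hence w.h.p.\ $2G\leq(1+\eps)L+j_A(\sigma)$ for all $A$ and all integer points. If $A$ is not a front-runner, we may therefore take $a=0.99+\eps/2$. The boundary hypothesis again follows from (\ref{Assoc}), (\ref{hbound}), and (\ref{Edge}), since $G(\sigma,0)=j_A(\sigma)\leq L$. Now $4/\alpha'(K)\geq\sqrt n\,m^{-O(\eps)}>2\delta$. So the points $u$ that beat $A$ and have $b(u)>b(A)+2\delta$ form a set of measure at least $m^{-0.995}$. Given such an $A$, the other $m-1$ candidates all miss this set with probability at most $\exp(-m^{0.005}/2)$. A union bound proves part 2.

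For part 3, fix an integer $\sigma\in[0,K]$, and let $\alpha$ and $\nu$ be as in the last paragraph. We have $\alpha\sqrt n\leq Ke^{K/\sqrt n}\leq m^{O(\eps)}$, so $2\alpha\delta\leq1$. Thus if $j_A(\sigma)\geq0.98L$ and $|b(A)-b(Z)|\leq2\delta$, then $j_Z(\sigma)\geq0.98L-1$. Changing measure, this event has probability at most
\[e\,m^{-1.96}\cdot(\nu\times\nu)\{(u,v):|b(u)-b(v)|\leq2\delta\}.\]
Under $\nu$, each coordinate has a log-concave density bounded by $1+\alpha$, and hence has variance at least $1/(12(1+\alpha)^2)$. So $b$ has a log-concave density and variance at least $n/(12(1+\alpha)^2)$. A log-concave density on the line is bounded by the reciprocal of its standard deviation \citep[Lemma~5.5]{LV}. The displayed quantity is therefore at most $m^{-1.96-1/15+O(\eps)}$. Since $1.96+1/15>2$, a union bound over $A$, $Z$, and $\sigma$ finishes the proof.\end{proof}

\begin{lemma}\label{Accuracy} For $n\geq n_0$, w.h.p.\ $|s^{AY}(Z)-b(Z)|\leq\delta$ for all candidates $A$, $Y$, and $Z$.
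\end{lemma}
\begin{proof} W.h.p., all pairs satisfy the inequality in part 1 of Lemma~\ref{Geometry}, and by Hoeffding's inequality all candidates satisfy $|b(Z)-n/2|\leq\sqrt{nL}$. Fix $A$, $Y$, and $Z$, and condition on points for them with these two properties. It suffices to show that the conditional probability of failure is $O(m^{-4})$.

Let $p=\mu(R)$ and $N=mp\geq m^{1/6-O(\eps)}$. Write $w_i$ for $w_i^{AY}$, and $w$ for the same weight formed from the full margins. These weights lie in $[0,r]$, vanish outside $R$ and at $A$ and $Y$, and equal $r$ on $R'$. Also $|w-w_i|\leq1$. Let $W=\sum_Qw(Q)$ and $W_i=\sum_Qw_i(Q)$. By Chernoff's bound, except with probability $O(m^{-4})$, $R$ contains $O(N)$ candidates and $R'$ contains at least $m^{-O(\eps)}N$. Then for all $i$ at once,
\begin{equation}\label{Weights}W,\,W_i\geq m^{-O(\eps)}rN,\qquad|W-W_i|=O(N).\end{equation}
Let $\xi_i(Q)=\rho_i(Z,Q)-Z_i$, where $Z_i$ is the $i$th utility of $Z$, and let $S_i=\sum_Qw_i(Q)\xi_i(Q)$. Then
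\begin{equation}\label{Error}s^{AY}(Z)-b(Z)=\sum_i\frac{S_i}{W_i}=\frac{\sum_iS_i}{W}+\sum_i\frac{S_i(W-W_i)}{WW_i}.\end{equation}

For $Q\notin\{A,Y,Z\}$, the variable $\xi_i(Q)$ has mean zero and depends only on the $i$th coordinate of $Q$, while $w_i(Q)$ depends only on the other coordinates. So $w_i(Q)\xi_i(Q)$ has mean zero. It is bounded in absolute value by $r\mathbf 1_R(Q)$, and
\begin{equation}\label{Term}\Bigl|\sum_iw_i(Q)\xi_i(Q)\Bigr|\leq\mathbf 1_R(Q)\Bigl(r\Bigl|\sum_i\xi_i(Q)\Bigr|+n\Bigr).\end{equation}
By Hoeffding's inequality, $|\sum_i\xi_i(Q)|$ exceeds $t$ with probability at most $2e^{-2t^2/n}$. Splitting at $t=\sqrt{nL}$ and using $p\geq1/m$, the $k$th moment of (\ref{Term}) is $O(p\,(n\sqrt L)^k)$ for each fixed $k$.

Rosenthal's inequality \citep{Rosenthal} states that for $k\geq 2$ and independent mean-zero variables $V_Q$,
\[\E\Bigl|\sum_Q V_Q\Bigr|^k\leq C_k\Bigl(\Bigl(\sum_Q\E V_Q^2\Bigr)^{k/2}+\sum_Q\E|V_Q|^k\Bigr).\]
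With $k=\lceil4/\eps\rceil$, it gives
\[\Bigl\|\sum_iS_i\Bigr\|_k=O(n\sqrt{LN}),\qquad\Bigl\|\sum_i|S_i|\Bigr\|_k\leq\sum_i\|S_i\|_k=O(nr\sqrt N).\]
The term $Q=Z$ does not affect these bounds. It contributes at most $r$ to each $|S_i|$, and $O(n\sqrt L)$ to $|\sum_iS_i|$ by (\ref{Term}), since $\sum_i\xi_i(Z)=n/2-b(Z)$. By Markov's inequality, each of the two variables exceeds $m^\eps$ times its norm with probability at most $m^{-4}$. Otherwise (\ref{Weights}) and (\ref{Error}) bound the error by
\[m^{O(\eps)}\sqrt{n/N}\leq\sqrt n\,m^{-1/12+O(\eps)}\leq\delta.\qedhere\]
\end{proof}

Now apply Proposition~\ref{Unique} with $T$ the set of front-runners. Lemma~\ref{Accuracy} gives its second hypothesis, for all $A$. Part 2 of Lemma~\ref{Geometry} then shows that (E1) eliminates everyone outside $T$, and part 3 is the third hypothesis. This proves Theorem~\ref{Main} for $n\geq n_0$.

The front-runners are the candidates whose total utility is at least a certain threshold. Since $\E e^{j_A(\sigma)}=1$, their expected number is at most $(K+1)m^{0.02}$. So w.h.p.\ the winner is among the top $m^{1/40}$ candidates by total utility.

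\subsection{Small electorates}

Here $n$ is fixed, and constants may depend on it. By Bernstein's inequality, a binomial variable with mean $z$ is within $O(L\sqrt z+L^2)$ of $z$, except with probability $e^{-\Omega(L^2)}$. We apply this to the number of candidates in a region determined by one candidate, for all candidates at once.

\textit{Case $3\leq n<n_0$.} Let $\kappa=1/(24n^2)$, $\eta=m^{-1/n+\kappa}$, and $\delta=m^{1-7/(6n)}$. Let $d(x)=\prod_i(1-x_i)$. We verify the hypotheses of Proposition~\ref{Unique} for the function $m\,d$ and the set $T$ of candidates all of whose utilities are at most $\eta$.

W.h.p., $D(Z)=m\,d(Z)+O(L\sqrt m)$ for all $Z$. A member of $T$ can beat only points with at least two coordinates below $\eta$, so w.h.p.\ each member beats $O(m\eta^2+L^2)$ candidates. Both error terms are $o(\delta)$, which gives the second hypothesis.

Suppose $A\in T$ and $|d(A)-d(Z)|\leq2\delta/m$. Then all utilities of $Z$ are at most $(n+1)\eta$. Given $A$ and all but one utility of $Z$, the remaining utility is confined to an interval of length $O(\delta/m)$. So the expected number of such pairs is $O(m^2\eta^{2n-1}\delta/m)=O(m^{-1/(12n)})$, which gives the third hypothesis.

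It remains to eliminate each $A\notin T$. Since $\E\,d(A)^{-t}<\infty$ for $t<1$, w.h.p.\ all candidates have $d(A)\geq m^{-1-\kappa}$. Let $a>\eta$ be the largest utility of $A$. Let $H$ consist of the $\lfloor n/2\rfloor+1$ voters giving $A$ the lowest utilities, and note that $|H|\leq3n/4$. Every point of the box $R=\{u:u_i>A_i\text{ for all }i\in H\}$ beats $A$. Its volume $v$ satisfies
\[d(A)\leq v(1-a),\qquad v\geq(1-a)^n,\qquad v\geq d(A)^{3/4}\geq m^{-4/5}.\]
Using the second inequality if $a\leq1/2$ and the third otherwise, we get $mva^n\geq2^{-n}m^{n\kappa}$.

Cut each side of $R$ into a lower part of relative length $a/(2n)$ and an upper part. The product $R^-$ of the lower parts has volume $v(a/(2n))^n$, so w.h.p.\ it contains a candidate $Z$. The product $R^+$ of the upper parts has volume at least $v(1-a/2)$, which exceeds $d(A)$ by at least $va/2$. Since $mva^2\geq2^{-n}m^{n\kappa}$, the gap $mva/2$ dominates the fluctuations $O(L\sqrt{mv}+L^2)$. So w.h.p.\ $R^+$ contains more than $D(A)$ candidates. All of them beat $A$ and Pareto dominate $Z$. Hence $D_A(Z)>D(A)$, so $Z\succ_AA$, and (E1) eliminates $A$.

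\textit{Case $n\leq2$.} For $n=1$, only the voter's favorite survives. For $n=2$, the points that $A$ does not beat have measure $q(A)=1-A_1A_2$. The variable $q$ has density $-\ln(1-t)$, which lies between $t$ and $2t$ for $t\leq1/2$. Let $\eta=m^{-0.49}$, and let $A$ minimize $q$. W.h.p.\ $q(A)\leq\eta$. The expected number of pairs whose $q$-values are at most $2\eta$ and within $m^{-2/3}$ of each other is $O(m^2\eta^3m^{-2/3})=O(m^{-0.1})$. So w.h.p.\ $mq(Z)\geq mq(A)+m^{1/3}$ for all $Z\neq A$.

By Bernstein's inequality, w.h.p.\ $A$ fails to beat at most $mq(A)+m^{0.26}$ candidates, while every other candidate fails to beat at least $mq(A)+m^{1/3}-m^{0.26}$. Thus only $A$ survives. This completes the proof of Theorem~\ref{Main}.\qed

\end{document}
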